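# Perfect matchings in induced subgraphs of random biregular graphs: all sizes and all degrees at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the subgraph of a uniformly random biregular bipartite graph induced by $m$ prescribed vertices on each side, and let $\lambda$ be the expected number of isolated vertices of $H$. If both degrees are at least 3 and $\lambda>0$, we prove that $H$ has no perfect matching with probability $(1+o(1))(1-e^{-\lambda})$ as $m\to\infty$. The estimate is uniform in all other parameters, and it fails for degree 2. This extends and sharpens a theorem of Perarnau and Petridis. We also close the constant-factor gap in their threshold for a random layered graph to be commutative, and find the limiting probability in its critical window.

## 1. Introduction

Let $V_1,V_2$ be disjoint sets of sizes $n_1,n_2$, and let $0<p\le1$ be such that $d_1=pn_2$ and $d_2=pn_1$ are integers. Let $G$ be uniform among the simple bipartite graphs on $(V_1,V_2)$ in which every vertex of $V_i$ has degree $d_i$. Fix $A\subseteq V_1$ and $B\subseteq V_2$ with $|A|=|B|=m$, and put $H=G[A,B]$.

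We write $\Gamma$ for neighbourhoods and $e(S,T)$ for the number of edges between $S$ and $T$. "Whp" means with probability tending to 1. The case $n_1=n$, $n_2=kn$, $d_2=d$ is denoted by $G(k,n,d)$.

### Previous results

Perarnau and Petridis [7] studied $G(k,n,d)$ with $m=kd\le n$. Put
$$c=\frac{kd^2}{n}-\log(kd).$$
They proved that whp $H$ has a perfect matching if $c\to\infty$, and whp has none if $c\to-\infty$. They proved the same for $G[A,\Gamma(y)]$ with $y\in A$. They noted that their method does not give the limiting probability, which Erdős and Rényi [4] had found for binomial random graphs.

Klimošová, Reiher, Ruciński and Šileikis [5] embedded a binomial random graph of density $(1-o(1))p$ in $G$ for a wide range of parameters, and applied this to the problem of [7]. Together with [4], their embedding gives sufficient conditions for other values of $m$. It also gives the lower bound $\exp(-2e^{-c})-o(1)$ on the probability of a perfect matching when $m=kd$ and $c$ is bounded. Such an embedding requires degrees much larger than $\log(n_1n_2)$. The same restriction applies to the non-bipartite sandwich theorem of Behague, Il'kovič and Montgomery [2].

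For logarithmic degrees, Li, Niu, Wei and Xu [9] studied random regular graphs after deleting each vertex with a fixed probability. They found, to first order, the degree needed for the expected matching loss to be bounded, and proved a fractional bipartite analogue.

### New results

Let $X$ and $Y$ count the isolated vertices of $H$ in $A$ and in $B$. Their means are
$$\lambda_A=m\frac{\binom{n_2-m}{d_1}}{\binom{n_2}{d_1}},\qquad \lambda_B=m\frac{\binom{n_1-m}{d_2}}{\binom{n_1}{d_2}}.$$
Put $\lambda=\lambda_A+\lambda_B$.

**Theorem 1.** *Suppose that $d_1,d_2\ge3$ and that $m$ exceeds a suitable absolute constant.*

*(i) If $\lambda>0$, then*
$$\Pr(H\text{ has no perfect matching})=\Big(1+O\big(m^{-1/3}\log^{4/3}m\big)\Big)\big(1-e^{-\lambda}\big).$$
*If $\lambda=0$, this probability is $O(m^{-3})$. The implied constants are absolute.*

*(ii) Let $m\to\infty$. If $\lambda=o(m^{1/4})$, then whp a maximum matching of $H$ has exactly $m-\max(X,Y)$ edges. If $\lambda_A$ and $\lambda_B$ have finite limits, then $(X,Y)$ converges in distribution to a pair of independent Poisson variables with those means.*

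There is no restriction on $m/n_i$, on $n_1/n_2$, or on the density. The error in (i) is relative, so the formula gives the asymptotic failure probability however small $\lambda>0$ is.

For example, fix $d\ge3$ and $x>0$, and delete $\lfloor xn^{1-1/d}\rfloor$ prescribed vertices from each side of a random $d$-regular bipartite graph on $n+n$ vertices. The remaining graph has a perfect matching with probability tending to $\exp(-2x^d)$. A binomial graph of the same density has linearly many isolated vertices, so an embedding cannot give this result.

**The degree condition is best possible.** Take $n_1=n_2=n$, degree 2, and $m=n-r$, where $r\to\infty$ and $r=o(\sqrt n)$. Then $\lambda\to0$. By symmetry we may fix $G$ and $A$ and choose $B$ at random. The graph $G[A,V_2]$ consists of cycles and $r$ paths, each path having one more vertex in $V_2$ than in $A$. A perfect matching of $H$ requires $V_2\setminus B$ to contain one vertex of each path. By the AM–GM inequality, this has probability at most
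$$\frac{(n/r)^r}{\binom nr}=\prod_{j=0}^{r-1}\frac{n(r-j)}{r(n-j)}\le\frac{n}{r(n-r+1)}\to0 .$$

In the setting of [7], the two versions of the problem have different limit laws.

**Theorem 2.** *Fix a rational $k>0$. Let $G\sim G(k,n,d)$, with $m=kd\le n$ and $d\to\infty$.*

*(i) $G[A,B]$ has a perfect matching with probability $\exp(-2e^{-c})+o(1)$. If $c\to\infty$ and $d=o(n^{2/3})$, the probability that it has none is $(2+o(1))e^{-c}$.*

*(ii) If $c$ is bounded and $y\in A$, then $G[A,\Gamma(y)]$ has a perfect matching with probability $(1+e^{-c})\exp(-2e^{-c})+o(1)$.*

The motivation in [7] came from Plünnecke's inequality. Fix a rational $k\ge1$ and an integer $h\ge2$. Take layers $L_0,\dots,L_h$ of sizes $N_j=k^jN$. Join $L_{j-1}$ to $L_j$ by independent graphs $G_j\sim G(k,N_{j-1},d)$, directed upwards. The resulting graph is *commutative* if, for every $v\in L_1\cup\dots\cup L_{h-1}$:

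- for each edge $uv$, there is a perfect matching between $\Gamma^+(u)$ and $\Gamma^+(v)$;
- for each edge $vw$, there is a perfect matching between $\Gamma^-(w)$ and $\Gamma^-(v)$.

Perarnau and Petridis showed that the graph is whp not commutative if $d^2\le\frac13k^{h-2}N\log(kN)$, and whp commutative if $d^2\ge9k^{h-2}N\log(hk^{h+1}N)$. We show that the correct constant is 2.

**Theorem 3.** *Let $N\to\infty$ and $2\le d\le N$, and put $\Lambda=\sum_{j=1}^{h-1}N_j^2\exp(-kd^2/N_j)$. The layered graph is commutative with probability $e^{-\Lambda}+o(1)$. In particular, if*
$$d^2=k^{h-2}N\big(2\log(k^{h-1}N)+x+o(1)\big),$$
*then this probability tends to $\exp(-e^{-x})$ for $k>1$, and to $\exp(-(h-1)e^{-x})$ for $k=1$.*

As in [4, 7], we count minimal violations of Hall's condition. The main new step is a bound on their expected number in terms of isolation probabilities alone, inequality (5) below. This is what makes Theorem 1 uniform.

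## 2. Two correlation inequalities

For $1\le t\le m$, put
$$\pi_1(t)=\frac{\binom{n_2-t}{d_1}}{\binom{n_2}{d_1}}=\prod_{j=0}^{t-1}\Big(1-\frac{p}{1-j/n_2}\Big)_+ . \tag{1}$$
Define $\pi_2(t)$ by interchanging the two sides. Write $a=\pi_1(m)$ and $b=\pi_2(m)$, so that $\lambda_A=ma$ and $\lambda_B=mb$. By (1),
$$\pi_i(t)\le(1-p)^t,\qquad\text{and}\qquad \pi_2(t)\le\pi_1(t)\ \text{ if } n_1\le n_2. \tag{2}$$
Also $\pi_1(t)\le(1-t/n_2)^{d_1}$. If $d_1\ge3$ and $\pi_1(t)>0$, Bernoulli's inequality therefore gives
$$\frac{td_1}{n_2-t}\le3\Big(1+\frac{t}{n_2-t}\Big)^{d_1/3}\le3\,\pi_1(t)^{-1/3}. \tag{3}$$

We use a standard resampling device (compare the shuffling in [3]). Given distinct $v,w\in V_2$, fix the neighbourhoods of all other vertices of $V_2$. Call the resulting set of graphs a *$(v,w)$-fibre*. The fibre determines
$$C=\Gamma(v)\cap\Gamma(w)\quad\text{and}\quad D=\Gamma(v)\,\triangle\,\Gamma(w).$$
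Since $v$ and $w$ have equal degrees, $|D|=2r$ is even. The graphs in the fibre correspond bijectively to the $r$-subsets $\Gamma(v)\setminus C$ of $D$.

The first inequality is essentially due to Perarnau and Petridis [7]. We give a short proof in the generality we need.

**Lemma 4.** *Let $G$ be uniform among the bipartite graphs on $(V_1,V_2)$ with a given degree sequence that is constant on $V_2$. For $S\subseteq V_1$ and $T\subseteq V_2$,*
$$\Pr(e(S,T)=0)\le\prod_{x\in S}\binom{n_2-|T|}{\deg x}\Big/\binom{n_2}{\deg x}.$$

*Proof.* Let $S'\subseteq V_1$ and $x\in V_1\setminus S'$. For $R\subseteq V_2$ of size $\deg x$, let $f(R)$ count the graphs with $e(S',T)=0$ and $\Gamma(x)=R$. By symmetry, $f(R)$ depends only on $|R\cap T|$. We claim that it is nondecreasing in $|R\cap T|$.

Take $w\in R\setminus T$ and $v\in T\setminus R$, and put $R'=R-w+v$. Consider a $(v,w)$-fibre containing a graph counted by $f(R)$. Then $x\in D$ and $C\cap S'=\emptyset$. Put $q=|D\setminus(S'\cup\{x\})|\le2r-1$. The fibre contributes $\binom qr$ to $f(R)$ and $\binom q{r-1}\ge\binom qr$ to $f(R')$. This proves the claim.

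Thus, given $e(S',T)=0$, each set disjoint from $T$ equals $\Gamma(x)$ with probability at most $1/\binom{n_2}{\deg x}$. Adding the vertices of $S$ one at a time proves the lemma. ∎

We return to biregular $G$.

**Lemma 5.** *Let $S\subseteq V_1$ have size $s$. Let $T,U\subseteq V_2$ be disjoint, with $|T|=t$ and $U\neq\emptyset$. Suppose that $\mathcal E=\{e(S,T)=0\}$ has positive probability. Then*
$$\Pr\big(|\Gamma(u)\cap S|\ge2\text{ for all }u\in U\ \big|\ \mathcal E\big)\le\Big(\frac{sd_1}{n_2-t}\Big)^{2|U|}.$$

*Proof.* Write $\xi_v=|\Gamma(v)\cap S|$ and $\mu=sd_1/(n_2-t)$. The event in question forces $sd_1\ge2|U|$. So if $n_2-t<2|U|$, either the event is impossible or $\mu>1$, and we are done.

Otherwise choose distinct partners $u'\in V_2\setminus(T\cup U)$ for the vertices $u\in U$. In a $(u,u')$-fibre, let $i=|C\cap S|$ and $j=|D\cap S|$. Then $\xi_u=i+\zeta$ and $\xi_{u'}=i+j-\zeta$, where $\zeta$ is hypergeometric with mean $j/2$ and variance at most $j/4$. Hence, within the fibre,
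$$\mathbb E[\xi_u(\xi_u-1)]-\mathbb E[\xi_u\xi_{u'}]=2\operatorname{Var}\zeta-(i+j/2)\le0 .$$
The indicator of $\mathcal E$ and all other $\xi_v$ are constant on the fibre. Applying this to each $u$ in turn gives
$$\mathbb E\Big[\prod_{u\in U}\xi_u(\xi_u-1)\,\Big|\,\mathcal E\Big]\le\mathbb E\Big[\prod_{u\in U}\xi_u\xi_{u'}\,\Big|\,\mathcal E\Big].$$
Given $\mathcal E$, the variables $(\xi_v)_{v\notin T}$ are exchangeable and their average is exactly $\mu$. By Maclaurin's inequality, the right side is at most $\mu^{2|U|}$. Markov's inequality finishes the proof. ∎

## 3. Hall obstructions

In Sections 3 and 4 we assume that $d_1,d_2\ge3$, that $m$ is large, and that $p<1$ (the case $p=1$ is trivial). All implied constants in these sections are absolute.

A subset $S$ of $A$ or of $B$ is *deficient* if $|\Gamma_H(S)|<|S|$. If $S$ is minimal deficient, then $|\Gamma_H(S)|=|S|-1$ and $\Gamma_H(S-x)=\Gamma_H(S)$ for all $x\in S$. So every vertex of $\Gamma_H(S)$ has at least two neighbours in $S$.

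An *obstruction* is a minimal deficient set $S$ with $2\le|S|\le(m+1)/2$.

**Lemma 6.** *If $H$ has no obstruction, its maximum matchings have $m-\max(X,Y)$ edges.*

*Proof.* Let the maximum size be $m-\delta$. Clearly $\delta\ge\max(X,Y)$; suppose the inequality is strict. By König's theorem there are $S\subseteq A$ and $T\subseteq B$ with $e(S,T)=0$ and $|S|+|T|=m+\delta$. By symmetry assume $|T|\ge(m+1)/2$.

The set $S$ has more than $|S|-\delta=m-|T|$ non-isolated vertices, and their neighbours in $H$ lie in $B\setminus T$. They therefore contain a minimal deficient set. Its size is at least 2 and at most $m-|T|+1\le(m+1)/2$, a contradiction. ∎

**Proposition 7.** *If $0<\lambda\le m^{1/4}$, then $H$ has an obstruction with probability $O\big(\lambda(1+\lambda)^{1/3}m^{-1/3}\big)$. If $\lambda=0$, this probability is $O(m^{-3})$.*

*Proof.* Assume $n_1\le n_2$, so that $b\le a\le m^{-3/4}$. Write $n=n_2$, $d=d_1$ and $\rho_s=\pi_1(m-s+1)$.

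**Step 1: a bound on $\rho_s$.** Put
$$z=(n-m-d)_+,\qquad g_j=\log\Big(1+\frac d{z+j}\Big),\qquad \alpha=\exp\Big(-\sum_{j=1}^mg_j\Big),\qquad \beta=\frac{\sum_{j=1}^mg_j}{\sum_{j=1}^m1/j}.$$
Since $n\le m+d+z$,
$$\rho_s=\prod_{i=0}^{m-s}\Big(1-\frac d{n-i}\Big)_+\le\exp\Big(-\sum_{j=s}^mg_j\Big).$$
If $\lambda>0$, then $n=m+d+z$ and $\alpha=a$. If $\lambda=0$, then $z=0$ and $\alpha=1/\binom{m+d}{d}\le6m^{-3}$. In both cases $\alpha\le m^{-3/4}$, so $\beta\ge2/3$.

The sequence
$$jg_j=\frac j{z+j}\cdot(z+j)\log\Big(1+\frac d{z+j}\Big)$$
is nondecreasing, and $\beta$ is its average with weights $1/j$. Its weighted average over $j\ge s$ is therefore at least $\beta$. Hence
$$\rho_s\le\exp\Big(-\beta\sum_{j=s}^m\frac1j\Big)\le\Big(\frac s{m+1}\Big)^{\beta}. \tag{4}$$

**Step 2: small obstructions.** An obstruction $S\subseteq A$ of size $s$ has a neighbourhood $U\subseteq B$ of size $s-1$. It has no edges to $T=B\setminus U$, which has size $t=m-s+1\ge m/2$. This is impossible if $\rho_s=0$. Otherwise (3) gives
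$$\frac{sd_1}{n_2-t}\le\frac{6s}{m}\,\rho_s^{-1/3}.$$
The number of pairs $(S,U)$ is $\binom ms\binom m{s-1}\le m(2em/s)^{2(s-1)}$. By Lemmas 4 and 5, the expected number of obstructions of size $s$ in $A$ is at most
$$m\Big(\frac{2em}s\Big)^{2(s-1)}\rho_s^{\,s}\Big(\frac{6s}m\rho_s^{-1/3}\Big)^{2(s-1)}=mK^{s-1}\rho_s^{(s+2)/3},\qquad K=144e^2. \tag{5}$$
The same argument applies in $B$ with $\pi_2(t)\le\rho_s$ in place of $\rho_s$. By (4), the expected total number of obstructions of size $s$ is at most
$$u_s=2mK^{s-1}(s/m)^{\beta(s+2)/3}.$$

Choose an absolute $\varepsilon>0$ with $K(6\varepsilon)^{2/9}\le1/2$. If $s\ge2$ and $s+1\le\varepsilon m$, then
$$\frac{u_{s+1}}{u_s}=K\Big(\frac{s+1}m\Big(1+\frac1s\Big)^{s+2}\Big)^{\beta/3}\le K(6\varepsilon)^{2/9}\le\frac12 .$$
So an obstruction of size at most $\varepsilon m$ exists with probability
$$O\big(m(2/m)^{4\beta/3}\big). \tag{6}$$

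**Step 3: large obstructions.** Let $P$ be the probability that there is an obstruction of size greater than $\varepsilon m$. We show that $P=O(m^{-2\beta})$, which is absorbed in (6). By Lemma 4, (2) and (4),
$$P\le2\cdot4^m\min\big(2^{-\beta},e^{-pm/2}\big)^{\varepsilon m}. \tag{7}$$
Put $C_0=8/\varepsilon$. If $\beta\ge C_0$, then $P\le2\cdot2^{-\beta\varepsilon m/2}\le2m^{-2\beta}$. If $\beta<C_0$, it suffices to prove $P\le e^{-\Omega(m)}$. This follows from (7) when $pm\ge C_0$.

Suppose then that $pm<C_0$. We show that $G$ is regular of bounded degree and that $m=(1-o(1))n$. If $n\ge2m$, then (1) gives $a\ge(1-2C_0/m)^m$, contradicting $a\le m^{-3/4}$. So $n<2m$ and $d=pn<2C_0$. Next, $a\ge(z/n)^d$ gives
$$n-m\le d+na^{1/d}=o(m).$$
Finally $0\le d_1-d_2=p(n_2-n_1)\le p(n-m)=o(1)$. Thus $d_1=d_2=d$ and $n_1=n_2=n$.

For bounded $d$, the bipartite configuration model is simple with probability bounded away from zero [8]. Let $|S|=s$ and $|T|=t=m-s+1$, so that $n-t=s+o(n)$. Then
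$$\Pr(e(S,T)=0)\le O(1)\frac{\binom{d(n-t)}{ds}}{\binom{dn}{ds}}\le e^{o(n)}\binom ns^{-3},$$
where we used $\binom{dn}{ds}\ge\binom ns^d$. Counting both sides, there are at most $2\binom ms\binom m{s-1}\le2\binom ns^2$ pairs $(S,T)$. Since $\binom ns\ge e^{\Omega(m)}$ for $\varepsilon m<s\le(m+1)/2$, we obtain $P\le e^{-\Omega(m)}$.

**Step 4: evaluating (6).** If $\lambda=0$, then $\beta\ge3-O(1/\log m)$, and (6) is $O(m^{-3})$.

If $\lambda>0$, then $\lambda/m\ge\alpha\ge(em)^{-\beta}$. As $2^{4/3}e<7$, this gives
$$m(2/m)^{4\beta/3}\le\lambda\,(7m^{-1/3})^\beta .$$
For $\beta\ge1$ this is at most $7\lambda m^{-1/3}$. For $\beta<1$ it is at most $7\lambda m^{-\beta/3}\le7\lambda(e\lambda/m)^{1/3}$. ∎

## 4. Isolated vertices and the proof of Theorem 1

We use the coupling form of the Chen–Stein method [1]. The coupling simply relabels vertices, and it requires only upper bounds on joint probabilities. This avoids the lower bounds identified as the difficulty in [7].

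**Proposition 8.** *We have $\operatorname{Var}X\le\lambda_A$ and $\operatorname{Var}Y\le\lambda_B$. For $u,v\in[0,1]$ and $\theta=u\lambda_A+v\lambda_B$,*
$$\big|\mathbb E(1-u)^X(1-v)^Y-e^{-\theta}\big|=O\big(\lambda\sqrt{\lambda/m}\big)\int_0^1e^{-\theta z}\,dz .$$

*Proof.* **Second moments.** Lemma 4 gives $\mathbb EX(X-1)\le\lambda_A^2$ and $\mathbb EY(Y-1)\le\lambda_B^2$, and hence the variance bounds.

Given that $x\in A$ is isolated, the neighbourhood of $y\in B$ is a uniform $d_2$-subset of $V_1-x$. Therefore $\mathbb EXY=\lambda_A\lambda_B/(1-p)$. If $b>0$, then (2) gives $pm\le\log(1/b)$ and $1-p\ge b^{1/m}\geq b^{1/3}$, so
$$\frac{\lambda_B\,p}{1-p}\le b^{2/3}\log(1/b)=O(\sqrt b).$$
Writing $Z=X+Y$, we conclude that
$$\mathbb EZ(Z-1)\le\lambda^2+O\big(\lambda\sqrt{\lambda/m}\big). \tag{8}$$

**The coupling.** Let $W$ be the set of isolated vertices of $H$, and let $q_x=\Pr(x\in W)$. Sums over $x$ below run over the vertices of $H$ with $q_x>0$.

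Take such an $x$, say in $A$, so that $n_2-m\ge d_1$. Put $F=\Gamma(x)\cap B$, and choose a uniformly random injection
$$\sigma:F\to V_2\setminus(B\cup\Gamma(x)).$$
Form $G^x$ by exchanging the labels $y$ and $\sigma(y)$ for every $y\in F$.

The new neighbourhood of $x$ is a uniform $d_1$-subset of $V_2\setminus B$. Given $\Gamma(x)$ and $\sigma$, the graph $G^x$ is uniform among the graphs in which $x$ has this new neighbourhood. So $G^x$ has the law of $G$ conditioned on $x\in W$. Let $W^x$ be the set of isolated vertices of $G^x[A,B]$ other than $x$.

We bound $\mathbb E|W\setminus W^x|$. A vertex of $W\cap B$ is not in $F$, so it stays isolated. A vertex $w\in W\cap A$ other than $x$ stays isolated unless $\sigma(F)$ meets $\Gamma(w)$. Given $G$, this has probability at most $2|F|d_1/(n_2-m)$. Indeed, this is a union bound if $2d_1\le n_2-m$, and is trivial otherwise. By symmetry,
$$\mathbb E\big[|F|\ \big|\ w\in W\big]=\frac{md_2}{n_1-1}\le2pm .$$
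Using (3) with $t=m$, and then $pm\le\log(1/a)$, we get
$$\mathbb E|W\setminus W^x|\le a+ma\cdot\frac{4pm\,d_1}{n_2-m}\le a+12a^{2/3}\log(1/a)=O(\sqrt a).$$
The same construction for $x\in B$ gives $O(\sqrt b)$.

Now $|W\triangle W^x|=|W^x|-|W|+2|W\setminus W^x|$ and $\sum_xq_x\mathbb E|W^x|=\mathbb EZ(Z-1)$. With (8), this yields
$$\Delta:=\sum_xq_x\,\mathbb E|W\triangle W^x|=O\big(\lambda\sqrt{\lambda/m}\big).$$

**Generating functions.** Put $c_x=u$ on $A$ and $c_x=v$ on $B$. For $z\in[0,1]$ let $\phi(z)=\mathbb E\prod_{w\in W}(1-zc_w)$. Then
$$\phi'(z)=-\sum_xc_xq_x\,\mathbb E\prod_{w\in W^x}(1-zc_w).$$
All the products lie in $[0,1]$, so $|\phi'+\theta\phi|\le\Delta$. Integrating $(e^{\theta z}\phi(z))'$ over $[0,1]$ and using $\phi(0)=1$ gives $|\phi(1)-e^{-\theta}|\le\Delta\int_0^1e^{-\theta z}dz$. ∎

**Proof of Theorem 1.** If $\lambda\le m^{1/3}$, Proposition 8 with $u=v=1$ gives
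$$\Pr(Z>0)=\big(1+O(m^{-1/3})\big)(1-e^{-\lambda}). \tag{9}$$
If $\lambda>m^{1/3}$, Chebyshev's inequality gives $\Pr(Z=0)\le1/\max(\lambda_A,\lambda_B)\le2/\lambda$, so (9) holds again. By Lemma 6,
$$0\le\Pr(\text{no perfect matching})-\Pr(Z>0)\le\min\{\Pr(Z=0),\ \Pr(\text{an obstruction exists})\}.$$

If $\lambda>\log m$, the right side is $O(m^{-1/3})$ by (9). If $0<\lambda\le\log m$, Proposition 7 and the inequality $\lambda\le(1+\lambda)(1-e^{-\lambda})$ bound it by $O(m^{-1/3}\log^{4/3}m)(1-e^{-\lambda})$. If $\lambda=0$, it is $O(m^{-3})$. This proves (i).

The first assertion of (ii) follows from Lemma 6 and Proposition 7. The second follows from the convergence of generating functions in Proposition 8. ∎

## 5. Proof of Theorem 2

Here implied constants may depend on $k$, and $p=d/n$.

By (2), we always have $\lambda\le2me^{-pm}=2e^{-c}$. If $d=o(n^{2/3})$, then (1) gives $a,b=\exp(-pm+O(mp^2))$ with $mp^2\to0$, so $\lambda=(2+o(1))e^{-c}$. If $d=\Omega(n^{2/3})$, then $c\to\infty$ and $\lambda\to0$. Passing to subsequences, part (i) follows from Theorem 1.

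For part (ii), and for Section 6, we need a switching estimate of the kind introduced by McKay [6].

**Lemma 9.** *Let $p\le\eta\le1/16$. Let $A_0\subseteq V_1$ and $B_0\subseteq V_2$ satisfy $|A_0|\le\eta n_1$ and $|B_0|\le\eta n_2$. Let $\mathcal E$ be an event of positive probability that prescribes some pairs in $A_0\times B_0$ to be edges or non-edges. Let $xv\in A_0\times B_0$ be unprescribed, and let $f_x,f_v$ be the numbers of prescribed edges at $x$ and $v$. Then*
$$p\Big(1-8\eta-\frac{f_x}{d_1}-\frac{f_v}{d_2}\Big)\le\Pr(xv\in G\mid\mathcal E)\le p(1+8\eta).$$

*Proof.* Let $M=pn_1n_2$, so that $d_1d_2=pM$. Let $\mathcal E_1$ and $\mathcal E_0$ be the sets of graphs in $\mathcal E$ with and without the edge $xv$.

In a graph of $\mathcal E_1$, choose an edge $x'w$ with $x'\notin A_0\cup\Gamma(v)$ and $w\notin B_0\cup\Gamma(x)$. There are between $(1-4\eta)M$ and $M$ choices. Replacing $xv,x'w$ by $xw,x'v$ gives a graph in $\mathcal E_0$.

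For a graph in $\mathcal E_0$, the number $J$ of reverse operations is the number of non-edges between $\Gamma(v)\setminus A_0$ and $\Gamma(x)\setminus B_0$. Thus $J\le pM$, and
$$(1-4\eta)M|\mathcal E_1|\le|\mathcal E_0|\,\mathbb E[J\mid\mathcal E_0]\le M|\mathcal E_1|. \tag{10}$$
This gives the upper bound $p/(1-4\eta)\le p(1+8\eta)\le2p$. This part of the argument only needs $\eta\le1/8$.

For the lower bound, condition on $\mathcal E_0$. The upper bound gives
$$\mathbb E|\Gamma(x)\cap B_0|\le f_x+2\eta d_1,\qquad \mathbb E|\Gamma(v)\cap A_0|\le f_v+2\eta d_2 .$$
Conditioning further on $\Gamma(x)$ and $\Gamma(v)$ amounts to prescribing the edges at $x$ and $v$. Apply the upper bound to $A_0\cup\Gamma(v)$ and $B_0\cup\Gamma(x)$, with $2\eta$ in place of $\eta$. It shows that each pair between $\Gamma(v)\setminus A_0$ and $\Gamma(x)\setminus B_0$ is an edge with probability at most $2p$. Therefore
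$$\mathbb E[J\mid\mathcal E_0]\ge pM\Big(1-6\eta-\frac{f_x}{d_1}-\frac{f_v}{d_2}\Big).$$
The lower bound follows from (10) and $\Pr(\mathcal E_0\mid\mathcal E)\ge1-2\eta$. ∎

**Proof of Theorem 2(ii).** Here $d=\Theta(\sqrt{n\log n})$. By symmetry we may condition on $\Gamma(y)=B$. A perfect matching then exists exactly when $G[A-y,B]$ has a matching covering $A-y$.

We first show that the conditioning changes the law of $G[A-y,B]$ by $o(1)$ in total variation. Under either law, reveal the pairs of $(A-y)\times B$ one at a time. Let $p_e$ be the probability that the pair $e$ is an edge, given the earlier pairs.

Lemma 9 applies with $\eta=O(p)$. By its upper bound, each degree in $H$ has second moment $O(1+m^2p^2)$. These degrees bound $f_x$ and $f_v$, so
$$\mathbb E(p_e-p)^2=O(p^4+p^2/d^2).$$
By the chain rule, the relative entropy with respect to the binomial graph of density $p$ is at most
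$$\sum_e\frac{\mathbb E(p_e-p)^2}{p(1-p)}=O\Big(\frac{d^5}{n^3}+\frac dn\Big)=o(1).$$
By Pinsker's inequality, both laws are within $o(1)$ of the binomial law. We may therefore drop the conditioning.

Call $x\in A$ *removable* if $H$ has a matching covering $A-x$. By symmetry, we need the expected proportion of removable vertices. By Proposition 7, whp $H$ has no obstruction. Also, whp there are no $S\subseteq A$ and $T\subseteq B$ with
$$|S|\ge m/2,\qquad |T|\ge m/\sqrt{\log m},\qquad e(S,T)=0 .$$
Indeed, Lemma 4 bounds the probability of such a pair by $4^m\exp(-pm^2/(2\sqrt{\log m}))$, and $pm\sim\log m$. Assume both properties.

If $X=Y=0$, every vertex is removable by Lemma 6. If $X\ge1$, at most one is. If $Y\ge2$, none is.

Suppose that $X=0$ and $Y=1$. Maximum matchings then have $m-1$ edges, so $A$ contains a minimal deficient set $S$. It is neither a singleton nor an obstruction, so $|S|>m/2$. Taking $T=B\setminus\Gamma_H(S)$ shows that $|S|=(1-o(1))m$.

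For $x\in S$, Hall's theorem gives a matching covering $S-x$. Augment it to a maximum matching. The result still covers $S-x$ and cannot cover $S$, so it covers $A-x$. Thus every vertex of $S$ is removable.

The required probability is therefore $\Pr(X=0,\ Y\le1)+o(1)$. By Theorem 1(ii), this equals $(1+e^{-c})\exp(-2e^{-c})+o(1)$. ∎

## 6. Proof of Theorem 3

Implied constants may now depend on $k$ and $h$. Call two vertices on the same side of a bipartite graph *separated* if they have no common neighbour. In the next two lemmas, $k>0$ is any fixed rational, $G\sim G(k,n,d)$, and $n\to\infty$.

**Lemma 10.** *Suppose that $d=O(\sqrt{n\log n})$, and fix $i,j\ge0$. Any $i$ distinct pairs in $V_1$ and $j$ distinct pairs in $V_2$ are all separated with probability*
$$(1+o(1))\exp(-ipd_1-jpd_2),$$
*uniformly in the choice of pairs. The pairs may overlap.*

*Proof.* Let $Q$ be the set of vertices in the pairs, and reveal their neighbourhoods one at a time. Each history prescribes edges among $O(d)$ vertices, so Lemma 9 applies with $\eta=O(p)$. Note that $dp^2\to0$.

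Suppose the next vertex is $x\in V_1$; the other case is symmetric. Let $r$ be the number of earlier vertices paired with $x$, and let $T$ be the union of their neighbourhoods.

For the lower bound, require in addition that $Q$ spans no edge. If all requirements have been met so far, no edge at $x$ has been revealed. Testing pairs one at a time, we find that $\Gamma(x)$ avoids $T\cup Q$ with conditional probability at least
$$(1-p-O(p^2))^{rd_1+O(1)}=(1-o(1))e^{-rpd_1}.$$
Multiplying over $Q$ gives the lower bound.

For the upper bound, test the pairs $xv$ with $v\in T\setminus Q$. Until an edge is found, $f_x,f_v\le|Q|$. So $\Gamma(x)$ avoids $T$ with conditional probability at most
$$\exp\big(-p|T\setminus Q|(1-O(p+1/d))\big)=\exp(-p|T|+o(1)).$$
Put $q=\lceil\log^2n\rceil$. Unless two revealed vertices have at least $q$ common neighbours, $|T|\ge rd_1-O(q)$, and the last bound is $(1+o(1))e^{-rpd_1}$. By Lemma 9, some two vertices of $Q$ have at least $q$ common neighbours with probability at most
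$$O(1)\binom{d_1+d_2}{q}(2p)^q=n^{-\omega(1)}.$$
This is negligible, since the claimed probability is at least $n^{-O(1)}$. ∎

**Lemma 11.** *Let $m=kd\le n$ and $\tau=kd^2/n$.*

*(i) A given pair in $V_1$ is separated with probability at most $e^{1-\tau}$.*

*(ii) Let $y\in A\subseteq V_1$ with $|A|=m$, and suppose that $\tau\ge1.9\log n$. The probability that $G[A,\Gamma(y)]$ has no perfect matching, although no vertex of $A$ is separated from $y$, is $o(1/(nd))$.*

*Proof.* Condition on $\Gamma(y)=B$, and apply Lemma 4 to $G-y$ with the sides interchanged. For $S\subseteq V_1-y$ and $T\subseteq B$ of sizes $s$ and $t$, this gives
$$\Pr(e(S,T)=0)\le\Big(1-\frac{d-1}{n-1}\Big)^{st}\le e^{-(\tau-1)st/m}.$$
Taking $s=1$ and $t=m$ proves (i).

If the event in (ii) occurs, König's theorem gives $S\subseteq A$ and $T\subseteq B$ with $s+t=m+1$ and $e(S,T)=0$. Since $y\notin S$, we have $t\ge2$. Since no vertex of $A$ is separated from $y$, we have $s\ge2$. The probability is therefore at most
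$$2\sum_{2\le j\le(m+1)/2}\binom mj\binom m{j-1}\exp\Big(-\frac{(\tau-1)j(m+1-j)}m\Big).$$

For large $n$ we have $n\le m^2=kn\tau\le e^{0.55\tau}$. So the terms with $j\le m/20$ contribute at most
$$\frac2m\sum_{j\ge2}e^{(1-0.4\tau)j}=O(e^{-0.8\tau}/m)=O(n^{-3/2}/m).$$
The other terms contribute at most $2\cdot4^me^{-(\tau-1)m/40}\le e^{-m}$. Both bounds are $o(1/(nd))$. ∎

**Proof of Theorem 3.** Put $\tau_j=kd^2/N_j$. For $1\le j\le h-1$, call a pair in $L_j$ *out-separated* if it is separated in $G_{j+1}$, and *in-separated* if it is separated in $G_j$. Let $Z^*$ be the number of out-separated pairs plus the number of in-separated pairs, over all these layers.

Seen from $L_j$, the graphs $G_{j+1}$ and $G_j$ have laws $G(k,N_j,d)$ and $G(1/k,N_j,kd)$. For both, the parameter $\tau$ of Lemma 11 equals $\tau_j$.

By passing to subsequences, assume $\Lambda\to\Lambda_0\in[0,\infty]$. Write $n=N_{h-1}$ and $\tau=\tau_{h-1}$. Then $\Lambda\le hn^2e^{-\tau}$. So if $\Lambda_0>0$, we have $d=O(\sqrt{N\log N})$, and Lemma 10 applies to every $G_j$.

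**Case 1: $\Lambda_0<\infty$.** For large $N$, we have $\tau_j\ge1.9\log N_j$ for $1\le j\le h-1$. For an edge $uv$ of $G_j$, condition on $G_j$ and apply Lemma 11(ii) to $G_{j+1}$, with $A=\Gamma^+(u)$ and $y=v$. Treat the downward conditions in the same way. There are $O(Nd)$ conditions in total. So the probability that $Z^*=0$ and the graph is not commutative is $o(1)$.

By Lemma 11(i), $\mathbb EZ^*\le e\Lambda$. This settles the case $\Lambda_0=0$.

Suppose that $0<\Lambda_0<\infty$. Give each pair in $L_j$ weight $e^{-\tau_j}$ for each of the two directions. The total weight tends to $\Lambda_0$ and the largest weight tends to 0. By Lemma 10 and the independence of the $G_j$, the $r$th factorial moment of $Z^*$ tends to $\Lambda_0^r$ for each fixed $r$. Hence $\Pr(Z^*=0)\to e^{-\Lambda_0}$.

The expected number of pairs separated in both directions is $O(\sum_jN_j^2e^{-2\tau_j})=o(1)$. A pair separated in exactly one direction destroys commutativity. For example, if $v,v'$ are out-separated and have a common in-neighbour $u$, then $v'\in\Gamma^+(u)$ has no neighbour in $\Gamma^+(v)$. So the probability of commutativity is $\Pr(Z^*=0)+o(1)\to e^{-\Lambda_0}$.

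**Case 2: $\Lambda_0=\infty$.** Then $n^2e^{-\tau}\to\infty$. Let $\mathcal P$ be the set of pairs in $L_{h-1}$ with a common in-neighbour. Since $kd\ge2$, every vertex of $L_{h-1}$ lies in such a pair, so $|\mathcal P|\ge n/2$.

If $\tau\le\frac12\log n$, this gives $|\mathcal P|e^{-\tau}\ge\sqrt n/2$. If $\tau>\frac12\log n$, then Lemma 11(i) and Markov's inequality give $|\mathcal P|\ge n^2/4$ whp. So whp
$$|\mathcal P|e^{-\tau}\ge\min\big(\sqrt n/2,\ n^2e^{-\tau}/4\big)\to\infty .$$

Condition on a graph $G_{h-1}$ for which this holds, and let $Z'$ count the out-separated pairs in $\mathcal P$. By Lemma 10, $\mathbb EZ'\to\infty$ and $\mathbb EZ'(Z'-1)=(1+o(1))(\mathbb EZ')^2$. Chebyshev's inequality gives $Z'>0$ whp, so whp the graph is not commutative.

This proves the formula $e^{-\Lambda}+o(1)$. In the stated window, the term $j=h-1$ of $\Lambda$ tends to $e^{-x}$. The other terms tend to 0 if $k>1$, and are equal to that term if $k=1$. ∎

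## References

1. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
2. N. Behague, D. Il'kovič and R. Montgomery, A proof of the Kim–Vu sandwich conjecture, arXiv:2510.20765.
3. N. Cook, On the singularity of adjacency matrices for random regular digraphs, *Probab. Theory Related Fields* 167 (2017), 143–200.
4. P. Erdős and A. Rényi, On random matrices, *Publ. Math. Inst. Hungar. Acad. Sci.* 8 (1964), 455–461.
5. T. Klimošová, C. Reiher, A. Ruciński and M. Šileikis, Sandwiching biregular random graphs, *Combin. Probab. Comput.* 32 (2023), 1–44; arXiv:2010.15751.
6. B. D. McKay, Subgraphs of random graphs with specified degrees, *Congr. Numer.* 33 (1981), 213–223.
7. G. Perarnau and G. Petridis, Matchings in random biregular bipartite graphs, *Electron. J. Combin.* 20(1) (2013), P60; arXiv:1205.4130.
8. N. C. Wormald, Models of random regular graphs, in *Surveys in Combinatorics 1999*, Cambridge University Press, 239–298.
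9. W. Li, X. Niu, Y. Wei and J. Xu, Optimality of random regular graphs in sparse network designs, arXiv:2606.14995.
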